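\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{assum}[thm]{Assumption}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\tens}{\boxtimes}
\newcommand{\til}{\widetilde}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ind}{\mathrm{Ind}}
\DeclareMathOperator{\im}{Im}
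\DeclareMathOperator{\Hom}{Hom}

\numberwithin{equation}{section}

\title[Direct limits of intertwining operators]{Direct limits of intertwining operators and completions of vertex tensor categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 17B69, 18M15}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Creutzig, McRae and Yang that the direct limit completion of a vertex tensor category is again a vertex tensor category. Spaces of intertwining operators turn direct limits into inverse limits. Hence the tensor product commutes with direct limits, and all structure isomorphisms and coherence identities extend to the completion at once. The proof needs no grading restrictions, finite generation, or closure under submodules, so it also gives McRae and Negron's version of the theorem for non-abelian categories of modules.
\end{abstract}

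\maketitle

\tableofcontents

\section{Introduction}

Constructing the vertex tensor category structure of Huang, Lepowsky and Zhang \cite{HLZ} on a category of modules for a vertex operator algebra is hard, so it is valuable to be able to transfer this structure from one category to another. Extension theory \cite{HKL, CKM} transfers it from a vertex operator algebra $V$ to a larger one $A$, provided that $A$ belongs to a vertex tensor category of $V$-modules. Often, however, $A$ is only an infinite union of modules from the available category $\cC$. One then needs vertex tensor category structure on the category $\ind(\cC)$ of all such unions.

Creutzig, McRae and Yang obtained this structure in \cite[Theorem 1.1]{CMY}. They define the tensor product on $\ind(\cC)$ as a direct limit, verify the braided tensor category axioms one at a time, and bring in intertwining operators at the end. Their associativity isomorphisms rest on a Fubini-type theorem \cite[Proposition 5.4]{CMY}, proved by following elements through iterated direct limits. That step requires $\cC$ to be closed under submodules and its objects to be finitely generated.

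More recently, McRae and Negron \cite{MN} removed closure under submodules, while retaining finite generation. They realize $\ind(\cC)$ as a localization of the abstract ind-completion of $\cC$ and show that the monoidal structure of the latter descends to the localization. For $C_1$-cofinite modules they also give a second argument, which keeps the construction of \cite{CMY} and reproves its key proposition.

In this paper, we show that neither the element chase nor the localization is needed, if intertwining operators are used from the start. We prove the following:

\begin{thm}\label{thm:main}
Let $V$ be a vertex operator algebra and $\cC$ a full subcategory of the category of generalized $V$-modules. Write $\ind(\cC)$ for the full subcategory of those generalized $V$-modules in which every vector lies in a submodule belonging to $\cC$. Suppose that:
\begin{enumerate}
\item $\cC$ contains $V$ and is closed under finite direct sums and quotients.
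\item $\cC$ has $P(z)$-vertex and braided tensor category structures (Definition \ref{def:vtc}).
\item If $W_1,W_2\in\cC$ and $X\in\ind(\cC)$, then the image of each intertwining operator of type $\binom{X}{W_1\,W_2}$ lies in a submodule of $X$ belonging to $\cC$.
\end{enumerate}
Then $\ind(\cC)$ has $P(z)$-vertex and braided tensor category structures whose restrictions to $\cC$ are the given ones. The category $\ind(\cC)$ is $\CC$-linear and additive, and it is abelian if $\cC$ is closed under submodules.
\end{thm}

This contains \cite[Theorem 1.1]{CMY}. That theorem assumes in addition that the modules in $\cC$ are grading restricted and finitely generated, that $\cC$ is closed under submodules, and that the image in (3) itself belongs to $\cC$. The form of (3) used here is taken from \cite{MN}.

The idea of the proof is to study maps out of a direct limit instead of its elements. An intertwining operator on a pair of direct limits is just a compatible family of intertwining operators. So a direct limit of tensor products is a tensor product of the direct limits (Proposition \ref{prop:limit}), with no finiteness hypothesis. We apply this statement twice: once to construct the tensor product on $\ind(\cC)$, and once more to see that it preserves direct limits. Every iterated tensor product then preserves direct limits too, and therefore natural transformations between iterated tensor products extend uniquely from $\cC$ to $\ind(\cC)$. Existence of these extensions gives all the structure isomorphisms, and uniqueness gives all the coherence identities. This includes the $P(z)$-structure, for which \cite{CMY} refers to the constructions of \cite{CKM}.

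Several ingredients are known. The formula for the tensor product is that of \cite{CMY}, and the gluing of intertwining operators in Lemma \ref{lem:glue} appears for systems of submodules in the proof of \cite[Theorem 6.2]{CMY}. Lemma \ref{lem:glue} can also be deduced from a representability theorem of Gao and Yang \cite{GY}. That the tensor product commutes with colimits is among the conclusions of \cite{MN}, and the case of filtered colimits lying in $\cC$ is an input to their abstract theorem. Lemma \ref{lem:extend} is the usual density argument for ind-completions; compare \cite[Chapter 6]{KS} and \cite[Section 3]{MN}. The simplification comes from gluing along arbitrary direct systems, so that the tensor product is known to preserve direct limits before any structure isomorphism is built. Our proof of Theorem \ref{thm:main} uses no result of \cite{CMY}, \cite{MN} or \cite{GY}. It is specific to intertwining operators, and does not replace the theorem of \cite{MN} on abstract monoidal categories.

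Section \ref{sec:vtc} fixes notation and recalls what a vertex tensor category is. Section \ref{sec:limits} treats direct limits of intertwining operators. Section \ref{sec:braided} constructs the tensor product and the structure isomorphisms on $\ind(\cC)$, and Section \ref{sec:vertex} checks that they have the required vertex algebraic description. Section \ref{sec:appl} shows that hypothesis (3) is necessary and recovers the results of \cite{MN} on vertex operator algebras.

\section{Vertex tensor categories}\label{sec:vtc}

Fix a vertex operator algebra $V$, as in \cite{LL}. A \emph{generalized $V$-module} is a weak $V$-module $(W,Y_W)$ which is the direct sum of its generalized $L(0)$-eigenspaces $W_{[h]}$, $h\in\CC$. From now on, ``module'' means generalized $V$-module. Modules form a $\CC$-linear abelian category in which small colimits exist and are computed on underlying vector spaces.

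Set $W'=\bigoplus_h W_{[h]}^*$ and $\overline{W}=\prod_h W_{[h]}$, with projections $\pi_h:\overline{W}\to W_{[h]}$. A series $\sum_n a_n$ in $\overline{W}$ \emph{converges absolutely} to $a\in\overline{W}$ if $\sum_n\langle w',a_n\rangle$ converges absolutely to $\langle w',a\rangle$ for all $w'\in W'$. A homomorphism $f:W\to X$ preserves weights, so it extends to a map $\overline{W}\to\overline{X}$. It also acts coefficientwise on formal series. We denote both extensions by $f$. Since $\langle b',f(a)\rangle=\langle b'\circ f,a\rangle$ and $b'\circ f\in W'$ for $b'\in X'$, \emph{homomorphisms preserve absolutely convergent series and their sums}.

\begin{defi}
Let $W_3[\log x]\{x\}$ be the space of formal sums $\sum_{h\in\CC}p_hx^h$ with $p_h\in W_3[\log x]$. An \emph{intertwining operator} of type $\binom{W_3}{W_1\,W_2}$ is a linear map
\[
\cY:W_1\otimes W_2\to W_3[\log x]\{x\},\qquad w_1\otimes w_2\mapsto\cY(w_1,x)w_2,
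\]
such that for all $w_1\in W_1$ and $w_2\in W_2$:
\begin{enumerate}
\item For each $h\in\CC$, the coefficient of $x^{h-n}$ in $\cY(w_1,x)w_2$ is zero for all large $n\in\NN$.
\item For each $v\in V$, the Jacobi identity holds:
\begin{multline*}
x_0^{-1}\delta\Big(\frac{x_1-x}{x_0}\Big)Y_{W_3}(v,x_1)\cY(w_1,x)w_2-x_0^{-1}\delta\Big(\frac{x-x_1}{-x_0}\Big)\cY(w_1,x)Y_{W_2}(v,x_1)w_2\\
=x^{-1}\delta\Big(\frac{x_1-x_0}{x}\Big)\cY(Y_{W_1}(v,x_0)w_1,x)w_2.
\end{multline*}
\item $\cY(L(-1)w_1,x)w_2=\frac{d}{dx}\cY(w_1,x)w_2$.
\end{enumerate}
These operators form a vector space $\cV^{W_3}_{W_1,W_2}$. The \emph{image} $\im\cY\subseteq W_3$ is the span of the coefficients of all the series $\cY(w_1,x)w_2$.
\end{defi}

\begin{defi}
Let $\cE$ be a full subcategory of modules. A \emph{tensor product in $\cE$} of $W_1,W_2\in\cE$ is a module $W_1\tens W_2\in\cE$ with an intertwining operator $\cY_{W_1,W_2}$ of type $\binom{W_1\tens W_2}{W_1\,W_2}$ such that
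\[
\Hom_V(W_1\tens W_2,Z)\to\cV^Z_{W_1,W_2},\qquad f\mapsto f\circ\cY_{W_1,W_2},
\]
is bijective for every $Z\in\cE$.
\end{defi}

Tensor products are unique up to unique isomorphism. Whenever the two tensor products involved exist, homomorphisms $f_k:W_k\to\til{W}_k$ induce a unique homomorphism $f_1\tens f_2$ with
\begin{equation}\label{eq:functor}
(f_1\tens f_2)\circ\cY_{W_1,W_2}=\cY_{\til{W}_1,\til{W}_2}\circ(f_1\otimes f_2).
\end{equation}
By uniqueness, this operation is functorial and bilinear.

For $\ell\in\CC$, the substitution $x^h\mapsto e^{h\ell}$, $\log x\mapsto\ell$ gives a vector $\cY(w_1,e^\ell)w_2\in\overline{W_3}$. For $z\in\CC^\times$, let $\log z$ be the logarithm with imaginary part in $[0,2\pi)$, and put
\[
w_1\tens_z w_2=\cY_{W_1,W_2}(w_1,e^{\log z})w_2\in\overline{W_1\tens W_2}.
\]

\begin{rem}\label{rem:Pz}
A \emph{$P(z)$-intertwining map} is a linear map $\cI:W_1\otimes W_2\to\overline{W_3}$ that satisfies the Jacobi identity with $z$ in place of $x$, and has $\pi_{h-n}\cI(w_1\otimes w_2)=0$ for large $n$, given $h$, $w_1$ and $w_2$. By \cite[Part III, Proposition 4.8]{HLZ}, $\cY\mapsto\cY(\cdot,e^{\log z})\cdot$ is a bijection from intertwining operators to $P(z)$-intertwining maps. No grading restriction is needed for this. Indeed, the inverse is given by
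\[
\cY(w_1,x)w_2=y^{L(0)}\cI(y^{-L(0)}w_1\otimes y^{-L(0)}w_2),\qquad y^{L(0)}:=x^{L(0)}e^{-(\log z)L(0)},
\]
and the verification uses only the $L(0)$-conjugation and $L(0)$-commutator formulas, which hold in all generalized modules.

Consequently, a tensor product $W_1\tens W_2$ in $\cE$, equipped with $\tens_z$, is universal for $P(z)$-intertwining maps into objects of $\cE$. That is, it is a \emph{$P(z)$-tensor product} for every $z$. As in \cite{CMY}, we always realize $P(z)$-tensor products in this way.
\end{rem}

Suppose that $V\in\cE$ and that all tensor products exist in $\cE$. By a \emph{word} we mean a functor $\cE^n\to\cE$ built from the $n$ projections and the constant functor $V$ by finitely many uses of $\tens$. An example is $(W_1,W_2)\mapsto W_2\tens(V\tens W_1)$. We can now list the structure in question; see \cite[Part VIII]{HLZ}, \cite[Section 3.3]{CKM} and \cite[Section 2]{CMY}.

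\begin{defi}\label{def:vtc}
A full subcategory $\cE$ containing $V$ has \emph{$P(z)$-vertex and braided tensor category structures} if all tensor products exist in $\cE$ and the following hold.
\begin{itemize}
\item \emph{Convergence.} For composable intertwining operators $\cY_1,\cY_2$ among modules in $\cE$, the product and the iterate
\[
\sum_{h\in\CC}\cY_1(w_1,e^{\ell_1})\pi_h\big(\cY_2(w_2,e^{\ell_2})w_3\big),\qquad
\sum_{h\in\CC}\cY_1\big(\pi_h(\cY_2(w_1,e^{\ell_2})w_2),e^{\ell_1}\big)w_3
\]
converge absolutely when $|e^{\ell_1}|>|e^{\ell_2}|$. This defines the triple products below.

\item \emph{Unit, braiding, twist and associativity.} There are natural isomorphisms $l$, $r$, $\cR$, $\theta$, $\cA$ between words, satisfying
\begin{equation}\label{eq:braided}
\begin{aligned}
l(\cY_{V,W}(v,x)w)&=Y_W(v,x)w,\\
r(\cY_{W,V}(w,x)v)&=e^{xL(-1)}Y_W(v,-x)w,\\
\cR(\cY_{W_1,W_2}(w_1,x)w_2)&=e^{xL(-1)}\cY_{W_2,W_1}(w_2,e^{\pi i}x)w_1,\\
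\theta(w)&=e^{2\pi iL(0)}w,\\
\cA(w_1\tens_{r_1}(w_2\tens_{r_2}w_3))&=(w_1\tens_{r_1-r_2}w_2)\tens_{r_2}w_3,
\end{aligned}
\end{equation}
where $r_1,r_2$ are any real numbers with $r_1>r_2>r_1-r_2>0$.

\item \emph{Parallel transport and $P(z)$-isomorphisms.} There are natural isomorphisms $T_\gamma$, $l_z$, $r_z$, $\cR_z$, $\cA_{z_1,z_2}$ between words, satisfying
\begin{equation}\label{eq:Pz}
\begin{aligned}
T_\gamma(w_1\tens_z w_2)&=\cY_{W_1,W_2}(w_1,e^{\ell(\gamma)})w_2,\\
l_z(v\tens_z w)&=Y_W(v,z)w,\\
r_z(w\tens_z v)&=e^{zL(-1)}Y_W(v,-z)w,\\
\cR_z(w_1\tens_z w_2)&=e^{zL(-1)}(w_2\tens_{-z}w_1),\\
\cA_{z_1,z_2}(w_1\tens_{z_1}(w_2\tens_{z_2}w_3))&=(w_1\tens_{z_1-z_2}w_2)\tens_{z_2}w_3.
\end{aligned}
\end{equation}
Here $z\in\CC^\times$ and $|z_1|>|z_2|>|z_1-z_2|>0$. Also, $\gamma$ is a path in $\CC^\times$ from $z$ to some $z'$, and $\ell(\gamma)$ is the logarithm of $z$ obtained by continuing $\log z'$ backwards along $\gamma$.

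\item \emph{Coherence.} The triangle, pentagon and hexagon identities hold, as do their $P(z)$-versions involving parallel transport and the balancing identity $\theta_{W_1\tens W_2}=\cR_{W_2,W_1}\circ\cR_{W_1,W_2}\circ(\theta_{W_1}\tens\theta_{W_2})$.
\end{itemize}
\end{defi}

Only the shape of the coherence identities will matter. Each one equates two natural transformations between words, formed from the structure isomorphisms, their inverses and identity maps by composing, tensoring, and substituting words for variables. We call any equation of this shape a \emph{structural identity}.

\section{Direct limits and intertwining operators}\label{sec:limits}

In this section we need only the first hypothesis of Theorem \ref{thm:main}:

\begin{assum}\label{assum:1}
The full subcategory $\cC$ contains $V$ and is closed under finite direct sums and quotients. The latter means that every homomorphic image of a module in $\cC$ is in $\cC$.
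\end{assum}

For a module $X$, let $I_X$ be the set of its $\cC$-submodules, that is, its submodules belonging to $\cC$. It contains $0$, and it is directed under inclusion because $W+U$ is a quotient of $W\oplus U$.

\begin{lem}\label{lem:closure}
The category $\ind(\cC)$ is closed under direct sums and quotients, and hence under all small colimits. If $\cC$ is closed under submodules, then so is $\ind(\cC)$, and $\ind(\cC)$ is abelian.
\end{lem}
\begin{proof}
Since $I_X$ is directed, $X\in\ind(\cC)$ if and only if $X$ is the sum of its $\cC$-submodules. This property passes to direct sums and quotients, and a colimit is a quotient of a direct sum. A submodule $Z$ of $X\in\ind(\cC)$ is the union of the $Z\cap W$ for $W\in I_X$, which gives the second assertion.
\end{proof}

Now let $(X_1^\lambda)$ and $(X_2^\lambda)$ be two direct systems of modules, indexed by the same directed set $\Lambda$. Write $X_k=\varinjlim X_k^\lambda$, with canonical maps $\phi_k^\lambda:X_k^\lambda\to X_k$. These maps need not be injective.

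\begin{lem}\label{lem:glue}
For every module $Z$, the map $\cY\mapsto\big(\cY\circ(\phi_1^\lambda\otimes\phi_2^\lambda)\big)_{\lambda}$ is a bijection
\[
\cV^Z_{X_1,X_2}\longrightarrow\varprojlim\cV^Z_{X_1^\lambda,X_2^\lambda}.
\]
\end{lem}
\begin{proof}
The tensor product of vector spaces commutes with colimits in each factor, and the diagonal is cofinal in $\Lambda\times\Lambda$. Thus
\begin{equation}\label{eq:vect}
X_1\otimes X_2=\varinjlim\,(X_1^\lambda\otimes X_2^\lambda).
\end{equation}
So a compatible family of intertwining operators $\cY^\lambda$ comes from a unique linear map $\cY:X_1\otimes X_2\to Z[\log x]\{x\}$, and we must check that $\cY$ is an intertwining operator. Each of the three axioms may be tested on a spanning set of $X_1\otimes X_2$, and we use the vectors $\phi_1^\lambda(w_1)\otimes\phi_2^\lambda(w_2)$. Since the $\phi_k^\lambda$ commute with vertex operators, an axiom for $\cY$ at such a vector is precisely the same axiom for $\cY^\lambda$ at $w_1\otimes w_2$.
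\end{proof}

\begin{prop}\label{prop:limit}
Suppose that both systems lie in $\ind(\cC)$, and that each pair $X_1^\lambda,X_2^\lambda$ has a tensor product $(P^\lambda,\cY^\lambda)$ in $\ind(\cC)$. Make $(P^\lambda)$ a direct system by \eqref{eq:functor}, and let $P=\varinjlim P^\lambda$, with canonical maps $\psi^\lambda$. Then $X_1,X_2$ have a tensor product $(P,\cY)$ in $\ind(\cC)$, where
\begin{equation}\label{eq:limitY}
\cY\circ(\phi_1^\lambda\otimes\phi_2^\lambda)=\psi^\lambda\circ\cY^\lambda\qquad\text{for all }\lambda\in\Lambda.
\end{equation}
\end{prop}
\begin{proof}
By Lemma \ref{lem:closure}, $X_1$, $X_2$ and $P$ are in $\ind(\cC)$. The operators $\psi^\lambda\circ\cY^\lambda$ are compatible by \eqref{eq:functor}, so Lemma \ref{lem:glue} provides $\cY$. For $Z\in\ind(\cC)$ we have bijections
\[
\Hom_V(P,Z)\cong\varprojlim\Hom_V(P^\lambda,Z)\cong\varprojlim\cV^Z_{X_1^\lambda,X_2^\lambda}\cong\cV^Z_{X_1,X_2},
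\]
given by $f\mapsto(f\circ\psi^\lambda)_\lambda\mapsto(f\circ\psi^\lambda\circ\cY^\lambda)_\lambda\mapsto f\circ\cY$.
\end{proof}

\section{The completion as a braided tensor category}\label{sec:braided}

From here on we add the remaining hypotheses:

\begin{assum}\label{assum:2}
The category $\cC$ satisfies (2) and (3) of Theorem \ref{thm:main}.
\end{assum}

For $\bX=(X_1,\dots,X_n)\in\ind(\cC)^n$, set $I_\bX=I_{X_1}\times\dots\times I_{X_n}$. For $\bW\in I_\bX$, let $j_\bW:\bW\to\bX$ be the tuple of inclusions. Each $X_k$ is the directed union of the $W_k$, so $\bX=\varinjlim_{\bW\in I_\bX}\bW$ in $\ind(\cC)^n$.

\begin{thm}\label{thm:tensor}
All tensor products exist in $\ind(\cC)$, and they can be chosen to be the given ones on $\cC$. The functor $\tens:\ind(\cC)^2\to\ind(\cC)$ preserves direct limits.
\end{thm}
\begin{proof}
First let $W_1,W_2\in\cC$. We claim that their tensor product in $\cC$ is also a tensor product in $\ind(\cC)$. By hypothesis (3), an intertwining operator from $W_1,W_2$ into $Z\in\ind(\cC)$ takes values in a $\cC$-submodule, so it has the form $f\circ\cY_{W_1,W_2}$. If $f\circ\cY_{W_1,W_2}=0$, then $f=0$ by the universal property in $\cC$, applied with target $\im f\in\cC$. This proves the claim.

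For arbitrary $\bX=(X_1,X_2)$, Proposition \ref{prop:limit} now shows that $\varinjlim_{\bW\in I_\bX}W_1\tens W_2$ is a tensor product in $\ind(\cC)$. We take it as $X_1\tens X_2$, unless both modules are in $\cC$, in which case we keep the given tensor product.

Since all tensor products now exist, Proposition \ref{prop:limit} applies to every direct system in $\ind(\cC)^2$. By uniqueness of tensor products, it identifies $\varinjlim(X_1^\lambda\tens X_2^\lambda)$ with $X_1\tens X_2$. Comparing \eqref{eq:limitY} with \eqref{eq:functor}, we see that $\psi^\lambda$ is identified with $\phi_1^\lambda\tens\phi_2^\lambda$, as required.
\end{proof}

Projections and constant functors also preserve direct limits. By induction on length, then, so does every word $F:\ind(\cC)^n\to\ind(\cC)$. In particular,
\begin{equation}\label{eq:word}
F(\bX)=\varinjlim_{\bW\in I_\bX}F(\bW),\qquad\text{with canonical maps }F(j_\bW).
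\end{equation}
Note also that $F$ restricts to the corresponding word $\cC^n\to\cC$.

\begin{lem}\label{lem:extend}
For words $F,G:\ind(\cC)^n\to\ind(\cC)$, every natural transformation $\eta:F|_{\cC^n}\to G|_{\cC^n}$ extends uniquely to a natural transformation $F\to G$. If $\eta$ is an isomorphism, so is its extension.
\end{lem}
\begin{proof}
A natural extension must satisfy
\begin{equation}\label{eq:extend}
\eta_\bX\circ F(j_\bW)=G(j_\bW)\circ\eta_\bW\qquad\text{for all }\bW\in I_\bX.
\end{equation}
The maps on the right are compatible as $\bW$ varies, because $\eta$ is natural on $\cC^n$. So by \eqref{eq:word}, exactly one homomorphism $\eta_\bX$ satisfies \eqref{eq:extend}. When $\bX\in\cC^n$ it is the original one, as we see by taking $\bW=\bX$.

To check naturality, take $f:\bX\to\bZ$ and $\bW\in I_\bX$. Then $\bU=f(\bW)$ lies in $I_\bZ$, and $f\circ j_\bW=j_\bU\circ g$ for a morphism $g:\bW\to\bU$ in $\cC^n$. Hence
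\[
\eta_\bZ\circ F(f)\circ F(j_\bW)=G(j_\bU)\circ\eta_\bU\circ F(g)=G(j_\bU)\circ G(g)\circ\eta_\bW=G(f)\circ\eta_\bX\circ F(j_\bW),
\]
and \eqref{eq:word} gives $\eta_\bZ\circ F(f)=G(f)\circ\eta_\bX$. Finally, if $\eta$ is invertible, then uniqueness shows that the extensions of $\eta$ and $\eta^{-1}$ are mutually inverse.
\end{proof}

\begin{thm}\label{thm:coherence}
The structure isomorphisms of $\cC$ in \eqref{eq:braided} and \eqref{eq:Pz} extend uniquely to natural isomorphisms on $\ind(\cC)$. Every structural identity that holds in $\cC$ holds in $\ind(\cC)$. In particular, $\ind(\cC)$ is a braided monoidal category with twist, and the inclusion of $\cC$ is a strict braided monoidal functor.
\end{thm}
\begin{proof}
The extensions are given by Lemma \ref{lem:extend}. The two sides of a structural identity, formed in $\ind(\cC)$, are natural transformations between the same pair of words. Their restrictions to $\cC^n$ are the two sides of the same identity formed in $\cC$. If these restrictions agree, then the two transformations agree by the uniqueness in Lemma \ref{lem:extend}.
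\end{proof}

\section{The completion as a vertex tensor category}\label{sec:vertex}

We keep Assumptions \ref{assum:1} and \ref{assum:2}. What remains of Definition \ref{def:vtc} is convergence and the explicit formulas. Both concern finitely many vectors at a time, so both can be checked inside $\cC$.

\begin{prop}\label{prop:conv}
Products and iterates of intertwining operators among modules in $\ind(\cC)$ satisfy the convergence condition of Definition \ref{def:vtc}.
\end{prop}
\begin{proof}
Let $\cY_1$ and $\cY_2$ have types $\binom{X_4}{X_1\,M}$ and $\binom{M}{X_2\,X_3}$. Given $b_k\in X_k$ for $k=1,2,3$, choose $W_k\in I_{X_k}$ containing $b_k$. By hypothesis (3), some $N\in I_M$ contains the image of $\cY_2|_{W_2\otimes W_3}$, and then some $W_4\in I_{X_4}$ contains the image of $\cY_1|_{W_1\otimes N}$. The product series for $b_1,b_2,b_3$ is therefore the image, under the inclusion $W_4\to X_4$, of a product series among modules in $\cC$. So it converges absolutely to an element of $\overline{X_4}$.

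For an iterate, with types $\binom{X_4}{M\,X_3}$ and $\binom{M}{X_1\,X_2}$, argue in the same way using $\cY_2|_{W_1\otimes W_2}$ and $\cY_1|_{N\otimes W_3}$.
\end{proof}

\begin{prop}\label{prop:formulas}
The isomorphisms of Theorem \ref{thm:coherence} satisfy \eqref{eq:braided} and \eqref{eq:Pz} on all of $\ind(\cC)$.
\end{prop}
\begin{proof}
Let $\eta:F\to G$ be one of these isomorphisms. Its formula reads $\eta_\bX(s_\bX)=t_\bX$, where $s_\bX$ and $t_\bX$ are expressions in vectors $b_k\in X_k$ and possibly $v\in V$. Choose $\bW\in I_\bX$ with $b_k\in W_k$ for all $k$, and let $s_\bW$ and $t_\bW$ be the same expressions formed in $\cC$. Then
\begin{equation}\label{eq:st}
s_\bX=F(j_\bW)(s_\bW),\qquad t_\bX=G(j_\bW)(t_\bW).
\end{equation}
Indeed, the expressions are assembled from the universal intertwining operators, which are natural by \eqref{eq:functor}, and from operations that commute with all homomorphisms. These operations are vertex operators, exponentials of $L(-1)$ and $L(0)$, substitutions for $x$, the projections $\pi_h$, and absolutely convergent sums. For example, if $j_\bW=(j_1,j_2,j_3)$, then two uses of \eqref{eq:functor} give
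\[
\big(j_1\tens(j_2\tens j_3)\big)\big(b_1\tens_{z_1}\pi_h(b_2\tens_{z_2}b_3)\big)=j_1(b_1)\tens_{z_1}\pi_h\big(j_2(b_2)\tens_{z_2}j_3(b_3)\big),
\]
and summing over $h$ gives the first equation of \eqref{eq:st} for $\eta=\cA_{z_1,z_2}$.

Now \eqref{eq:st}, \eqref{eq:extend} and the formula in $\cC$ yield
\[
\eta_\bX(s_\bX)=\eta_\bX\big(F(j_\bW)(s_\bW)\big)=G(j_\bW)\big(\eta_\bW(s_\bW)\big)=G(j_\bW)(t_\bW)=t_\bX.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Theorem \ref{thm:tensor} gives the tensor products, which are also $P(z)$-tensor products by Remark \ref{rem:Pz}. Theorem \ref{thm:coherence} gives the structure isomorphisms and their coherence. Propositions \ref{prop:conv} and \ref{prop:formulas} give convergence and the formulas. By construction, all of these data restrict to the given data on $\cC$. The last sentence of the theorem follows from Lemma \ref{lem:closure}.
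\end{proof}

\begin{rem}
In the theory of \cite{HLZ}, the formulas determine the structure isomorphisms because the coefficients, or weight components, of the expressions $s_\bW$ span $F(\bW)$; for triple products see \cite[Part V, Corollary 7.17]{HLZ}. This spanning property passes from $\cC$ to $\ind(\cC)$ by \eqref{eq:word} and \eqref{eq:st}. So the formulas determine the isomorphisms on $\ind(\cC)$ as well.
\end{rem}

\section{Consequences and examples}\label{sec:appl}

We first note that the hypothesis on images cannot be weakened.

\begin{prop}
Assume (1) and (2) of Theorem \ref{thm:main}. Then the conclusion of the theorem holds if and only if (3) holds.
\end{prop}
\begin{proof}
Suppose the conclusion holds. An intertwining operator as in (3) then equals $f\circ\cY_{W_1,W_2}$ for some $f:W_1\tens W_2\to X$, so its image lies in $\im f\in\cC$. The converse is the theorem.
\end{proof}

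Extension theory also uses right exactness of the tensor product. The following stronger property is proved in \cite{MN} when the modules in $\cC$ are finitely generated. Together with Theorem \ref{thm:main} and Lemma \ref{lem:closure}, it recovers the main theorem of that paper on vertex operator algebras.

\begin{prop}
Under the hypotheses of Theorem \ref{thm:main}, the tensor product on $\ind(\cC)$ preserves small colimits in each variable separately.
\end{prop}
\begin{proof}
In Lemma \ref{lem:glue}, Proposition \ref{prop:limit} and the last paragraph of the proof of Theorem \ref{thm:tensor}, directedness serves only to prove \eqref{eq:vect}. That equation also holds when one factor is a fixed module, with identity maps for its $\phi_k^\lambda$, and the other runs through an arbitrary small diagram. The same proofs therefore apply.
\end{proof}

Finally, recall that a module $W$ is \emph{grading restricted} if, for each $h\in\CC$, $\dim W_{[h]}<\infty$ and $W_{[h-n]}=0$ for large $n$. It is \emph{$C_1$-cofinite} if the vectors $v_{-1}w$, with $w\in W$ and $v\in V$ of positive weight, span a subspace of finite codimension. Let $\cC^1_V$ be the category of modules with both properties. The next result is due to McRae and Negron \cite{MN}, and to Creutzig, McRae and Yang \cite[Theorem 1.2]{CMY} when $\cC^1_V$ is closed under contragredients.

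\begin{cor}
For every vertex operator algebra $V$, the category $\ind(\cC^1_V)$ has $P(z)$-vertex and braided tensor category structures extending those of $\cC^1_V$.
\end{cor}
\begin{proof}
Hypothesis (1) of Theorem \ref{thm:main} follows from the definitions, using $v_{-1}\mathbf{1}=v$ to see that $V\in\cC^1_V$. Hypothesis (2) is Huang's theorem \cite{Hu} that $\cC^1_V$ is a vertex tensor category for every $V$. Hypothesis (3) follows from \cite[Corollary 2.14]{CMY}, a variant of a theorem of Miyamoto \cite{Mi}. It states that an intertwining operator from two modules in $\cC^1_V$ into any generalized module has its image in $\cC^1_V$.
\end{proof}

\end{document}
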